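\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\title{{\large \bf Multiple list colouring of paintable graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that for all integers $k\ge 14$ and $m\ge 2$, some $k$-paintable graph is not $(km,m)$-choosable, and hence not $(km,m)$-paintable. This answers a question asked by Zhu in 2009 and disproves the on-line version of the $(am,bm)$-conjecture. The failure can be arbitrarily large: given $m>b\ge 1$ and $d\ge 0$, for every large $k$ there is a $(kb,b)$-paintable graph which is not $((k+d)m,m)$-choosable.
\end{abstract}

\vspace{3mm}\textbf{Keywords:} multiple list colouring, on-line list colouring, paint number, strong fractional choice number.

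\section{Introduction}

Let $G$ be a graph and let $f\ge g$ be functions from $V(G)$ to the positive integers. For a list assignment $L$ of $G$, an {\em $(L,g)$-colouring} selects a set $\phi(v)\subseteq L(v)$ of size $g(v)$ for every vertex $v$, with $\phi(u)\cap\phi(v)=\emptyset$ for every edge $uv$. The graph is {\em $(f,g)$-choosable} if such a colouring exists whenever $|L(v)|\ge f(v)$ for all $v$.

The on-line form of this problem, due to Schauz \cite{Sch2009} and Zhu \cite{Zhu2009}, is the {\em $(f,g)$-painting game} between Lister and Painter. A vertex $v$ starts with $f(v)$ tokens, and it is {\em finished} once it has been coloured $g(v)$ times. In each round Lister {\em marks} a nonempty set of unfinished vertices, each of which loses a token, and Painter {\em colours} an independent set of marked vertices. Lister wins if after some round an unfinished vertex has no token, and Painter wins if all vertices are finished. If Painter has a winning strategy, then $G$ is {\em $(f,g)$-paintable}. We write integers for constant functions, and shorten $(k,1)$-choosable and $(k,1)$-paintable to {\em $k$-choosable} and {\em $k$-paintable}. The {\em paint number} $\chi_P(G)$ is the least $k$ for which $G$ is $k$-paintable. Since Lister may reveal a fixed list assignment one colour at a time, every $(f,g)$-paintable graph is $(f,g)$-choosable.

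Erd\H{o}s, Rubin and Taylor \cite{ERT} asked whether every $(a,b)$-choosable graph is $(am,bm)$-choosable. The positive answer became known as the $(am,bm)$-conjecture. In 2009, Zhu \cite{Zhu2009} raised the on-line question: is every $k$-paintable graph $(km,m)$-paintable for all $m$? Mahoney, Meng and Zhu \cite{MMZ} proved that the answer is yes for $k=2$. To our knowledge, the question has remained open for every $k\ge 3$ and $m\ge 2$. We show that the answer is no, even if the conclusion is weakened from paintability to choosability.

\begin{theorem}\label{main}
For all integers $k\ge 14$ and $m\ge 2$, there is a $k$-paintable graph which is not $(km,m)$-choosable.
\end{theorem}

The implication is not restored by starting from a higher multiplicity, or by allowing any fixed number of extra colours.

\begin{theorem}\label{gap}
Let $m>b\ge 1$ and $d\ge 0$ be integers. For every sufficiently large integer $k$, there is a $(kb,b)$-paintable graph which is not $((k+d)m,m)$-choosable.
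\end{theorem}

The {\em strong fractional choice number} $ch_f^s(G)$ is the infimum of the reals $r$ such that $G$ is $(a,b)$-choosable whenever $a/b\ge r$. Replacing choosable by paintable defines the {\em strong fractional paint number} $\chi^s_{f,P}(G)$; see \cite{XZ}. By Theorem \ref{gap}, both can exceed $\chi_P(G)$ by any amount.

\begin{corollary}\label{cor}
\begin{enumerate}
\item For all $b\ge1$, $m\ge 2$ and every sufficiently large $a$, there is an $(a,b)$-paintable graph which is not $(am,bm)$-choosable.
\item There is a constant $c>0$ such that for every sufficiently large $k$, some $k$-paintable graph $G$ has $\chi^s_{f,P}(G)\ge ch_f^s(G)\ge k+c\log k$.
\end{enumerate}
\end{corollary}

The closest earlier results concern the off-line conjecture. It holds for $(a,b)=(2,1)$ by a theorem of Tuza and Voigt \cite{TV}, and it was disproved by Dvo\v{r}\'ak, Hu and Sereni \cite{DHS}, who found a $4$-choosable graph that is not $(8,2)$-choosable. Very recently, Gu and Xu \cite{GX} and Hu and Li \cite{HL} gave $3$-choosable counterexamples and showed that $ch_f^s(G)$ can exceed the choice number by any amount. The excess obtained in \cite{GX} is of order $\sqrt k$, and \cite{HL} contains counterexamples for every $b$. The colouring arguments in these papers inspect the whole list assignment, and so they give no strategy for Painter. Our graphs have the stronger property of being paintable, while the numerical bounds in \cite{GX} are better than ours.

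We follow the method by which Zhu \cite{Zhu2017} constructed planar graphs that are not $(4m+\lfloor\frac{2m-1}{9}\rfloor,m)$-choosable. In a gadget with lists of unequal sizes, one counts the colours left over in a sequence of overlapping cliques, and finds that too few remain. Then one takes a copy of the gadget for each $m$-fold colouring of a few shared vertices. This copying step is also used in \cite{DHS,GX,HL}, and Lemma \ref{copies} is an on-line version of the form given in \cite{HL}. Our gadget is modelled on a path of cliques, one of the standard obstructions to degree-choosability \cite{ERT}. Copies of a Kneser graph were used to separate two multiplicities in \cite{HL}, and they play the same role here. The new ingredients are the arrangement of the cliques into two interleaved families and the strategies for Painter.

The only outside result needed is the theorem of Lov\'asz \cite{Lov} on the Kneser graph $K(n,t)$, whose vertices are the $t$-subsets of $\{1,\ldots,n\}$, two of them being adjacent if they are disjoint. It states that $\chi(K(n,t))=n-2t+2$ for $n\ge 2t$.

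\section{The proof of Theorem \ref{main}}

We describe the gadget $R$ with general parameters, as it is used for both theorems. Let $X$ be a finite set and let $B_1,\ldots,B_\ell$ be $n$-subsets of $X$, not necessarily distinct. Let $N,p,q,Z$ be positive integers and let $d\ge 0$ be an integer. Put $F=N-d-n-Z-q$, and assume that $F>q$.

The vertices of $R$ are of two kinds.
\begin{itemize}
\item The {\em upper vertices of side $s$}, for $s\in\{0,1\}$, are a vertex $z^s$ and the elements of a copy $X^s$ of $X$.
\item The {\em lower vertices} are $w_1,\ldots,w_{2\ell}$ and $c_1,\ldots,c_{2\ell-1}$.
\end{itemize}
For $1\le j\le 2\ell$, let $s(j)\in\{0,1\}$ be the parity of $j$. We call it the {\em side} of $j$ and of $w_j$. Let $A_j$ be the copy of $B_{\lceil j/2\rceil}$ in $X^{s(j)}$. Let $C_1=\{c_1\}$, $C_{2\ell}=\{c_{2\ell-1}\}$, and $C_j=\{c_{j-1},c_j\}$ for all other $j$. The $j$th {\em cell} is
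$$W_j=A_j\cup\{z^{s(j)},w_j\}\cup C_j.$$
Two vertices are adjacent in $R$ if they lie in a common cell and are not both in $X^0\cup X^1$. Define $f$ and $g$ by the following table.
$$
\begin{array}{c|cccc}
v & x\in X^s & z^s & w_j & c_j\\ \hline
f(v) & p & N-d & N-d & 2N-d\\
g(v) & 1 & Z & F+(2-|C_j|)q & q
\end{array}
$$
Writing $g(U)=\sum_{v\in U}g(v)$, we have for every $j$
\begin{equation}\label{cell}
g(W_j)=N-d+q.
\end{equation}

\begin{lemma}\label{lists}
Suppose that $q>2\ell d$. Suppose also that the elements $x\in X$ can be given $(p+d)m$-subsets $\psi(x)$ of an $Nm$-set $P$, so that the sets given to the elements of each $B_i$ are pairwise disjoint. Then $R$ has a list assignment $L$ such that $|L(v)|=(f(v)+d)m$ for all $v$ and there is no $(L,mg)$-colouring of $R$.
\end{lemma}
\begin{proof}
Take disjoint copies $P^0,P^1$ of $P$ and define $L$ as follows:
\begin{itemize}
\item the copy of $x$ in $X^s$ receives the copy of $\psi(x)$ in $P^s$;
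\item $L(z^s)=P^s$ and $L(w_j)=P^{s(j)}$;
\item $L(c_j)=P^0\cup P^1$.
\end{itemize}
Suppose $\phi$ is an $(L,mg)$-colouring. Any two vertices of a cell are adjacent or have disjoint lists. Hence
$$\sum_{v\in W_j}|\phi(v)\cap P^{s(j)}|\le Nm$$
for each $j$. In this sum, a vertex $v\notin C_j$ contributes $mg(v)$. A vertex $c_i$ lies in one cell of each side, so it contributes $qm$ to its two sums together, rather than $2qm$. Adding the $2\ell$ inequalities, using (\ref{cell}) and dividing by $m$, we get
$$2\ell(N-d+q)-(2\ell-1)q\le 2\ell N.$$
This says that $q\le 2\ell d$, contrary to the hypothesis.
\end{proof}

Now consider the $(bf,bg)$-painting game on $R$, where $b\ge1$. A vertex is {\em skipped} in a round if it is marked but not coloured. We call $v$ {\em safe} in a play of the game if it is skipped at most $b(f(v)-g(v))$ times. Painter wins if all vertices are safe.

Both of our strategies have the following form. The play starts in Stage 1. At some point Painter may pass to Stage 2, and he then fixes an index $h$. In every round he first decides which upper vertices to colour. On side $s$ he colours either $z^s$ alone or a subset of $X^s$, so the chosen vertices are independent. He then scans the lower vertices, and colours a marked vertex whenever none of its neighbours has yet been coloured in this round. In Stage 1 he scans all the $w_j$ before all the $c_j$. In Stage 2 he scans from the two ends towards $w_h$, in the order
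$$w_1,c_1,\ldots,w_{h-1},c_{h-1},\quad w_{2\ell},c_{2\ell-1},\ldots,w_{h+1},c_h,\quad w_h.$$
As all neighbours of $w_j$ lie in $W_j$, the following holds.
\begin{itemize}
\item[$(*)$] In a round in which $w_j$ is marked, some vertex of $W_j$ is coloured. In Stage 1, some vertex of $W_j-C_j$ is coloured.
\end{itemize}

\begin{lemma}\label{lower}
Suppose that Painter plays in this way, and that
\begin{enumerate}
\item[(i)] each $w_j$ is coloured at most $b(g(w_j)-q)$ times in Stage 1;
\item[(ii)] if Stage 2 is reached, then in the whole play there are at most $b(n+Z-q)$ rounds in which $w_h$ is marked and an upper vertex of $W_h$ is coloured.
\end{enumerate}
Then all lower vertices are safe.
\end{lemma}
\begin{proof}
A lower vertex is skipped only when a neighbour is coloured earlier in the same round. We have
$$f(w_j)-g(w_j)=n+Z+(|C_j|-1)q.$$
The upper neighbours of $w_j$ are coloured at most $b(n+Z)$ times in total. If $j\ne h$, or if Stage 2 is not reached, then some vertex of $C_j$ is never scanned before $w_j$. So $w_j$ is safe. By (ii), $w_h$ is skipped at most $b(n+Z-q)+b|C_h|q$ times, and it is safe too.

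By (\ref{cell}), the values of $g$ on the neighbours of $c_j$ add up to $2(N-d)$. One of $w_j,w_{j+1}$, say $w$, is scanned after $c_j$ in Stage 2. By (i), $w$ causes at most $b(g(w)-q)$ skips of $c_j$. So the number of skips of $c_j$ is at most $b(2N-2d-q)\le b(f(c_j)-g(c_j))$.
\end{proof}

For Theorem \ref{main}, fix $m\ge2$ and let $H=K(7m,3m)$, so that $\chi(H)=m+2\ge 4$. Let $X=V(H)$, let $B_1,\ldots,B_\ell$ be the edges of $H$, and take
\begin{equation}\label{small}
n=2,\qquad N=7,\qquad p=3,\qquad q=Z=1,\qquad d=0.
\end{equation}
Then $F=3$, $g(W_j)=8$ and the largest value of $f$ is $14$. The idea of the next proof is that $z^s$ obliges Lister to attack all cells of side $s$ at once. The vertices he marks in $X^s$ must then be independent in $H$, and two independent sets cannot meet every edge of $H$.

\begin{lemma}\label{paint1}
With the parameters (\ref{small}), $R$ is $(f,g)$-paintable.
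\end{lemma}
\begin{proof}
Call a round {\em $s$-active} if an upper vertex of side $s$ or a vertex $w_j$ of side $s$ is marked. Call it {\em $s$-regular} if $z^s$ and all $w_j$ of side $s$ are marked, and the marked vertices of $X^s$ correspond to an independent set of $H$. The {\em critical round} is the first round which, for some $s$, is $s$-active and is either not $s$-regular or not the first $s$-active round. Painter recognises this round from the marked set, and makes it the first round of Stage 2.

Thus for each $s$, Stage 1 has at most one $s$-active round, and such a round is $s$-regular. In Stage 1 Painter colours all marked vertices of $X^0\cup X^1$ and does not colour $z^0$ or $z^1$. Each $z^s$ is skipped at most once in this stage, and each $w_j$ is coloured at most once. So condition (i) of Lemma \ref{lower} holds.

It remains to choose $h$ and to treat the upper vertices in Stage 2. Each $z^s$ may be skipped six times and each vertex of $X^s$ twice. Condition (ii) requires that at most two rounds have $w_h$ marked and one of the three upper vertices of $W_h$ coloured.

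The {\em default rule} on side $s$ is to colour $z^s$ if it is marked, and otherwise to colour all marked vertices of $X^s$. This rule never skips $z^s$, and it skips a vertex of $X^s$ at most once. Now fix a side $s$ that makes the round critical. On side $1-s$ Painter uses the default rule throughout Stage 2, so the upper vertices of that side are safe. On side $s$ he follows the first case below that applies to the critical round. In each case $s(h)=s$.

\medskip\noindent{\bf Case 1.} Both vertices of some $A_h$ are marked.

Painter colours all marked vertices of $X^s$, and uses the default rule in later rounds. The two vertices of $A_h$ are coloured together, so (ii) holds. The vertex $z^s$ is skipped at most twice, and each vertex of $X^s$ at most once.

\medskip\noindent{\bf Case 2.} The vertex $z^s$ is marked and some $w_h$ is not.

Painter uses the default rule throughout Stage 2, so the upper vertices are safe. As $z^s$ is coloured while $w_h$ is unmarked, (ii) holds.

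\medskip\noindent{\bf Case 3.} The vertex $z^s$ is not marked.

The round is $s$-active and $H$ has no isolated vertex, so we can choose $h$ such that $A_h\cup\{w_h\}$ contains a marked vertex. In each round of Stage 2, if $w_h$ is marked then Painter colours all marked vertices of $X^s$ and does not colour $z^s$. Otherwise he uses the default rule. Then $z^s$ is never coloured while $w_h$ is marked, so (ii) holds. Each vertex of $X^s$ is skipped at most once.

In both stages, $z^s$ is skipped only when $w_h$ is marked. By $(*)$, a vertex of $W_h-\{z^s\}$ is coloured in each such round. A vertex of $W_h-\{z^s\}$ is also coloured in the critical round, in which $z^s$ is not skipped. Since $g(W_h-\{z^s\})=7$, the vertex $z^s$ is skipped at most six times.

\medskip\noindent{\bf Case 4.} None of the above.

The critical round is $s$-regular, so it is the second $s$-active round. The vertices of $X^s$ marked so far correspond to a union of two independent sets of $H$. As $\chi(H)\ge4$, there is an index $h$ such that neither vertex of $A_h=\{x,y\}$ has been marked. By $(*)$, $w_h$ was coloured in the first $s$-active round. Since $g(\{w_h\}\cup C_h)=5$, the lower vertices of $W_h$ need at most four more colours in total.

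Painter colours $z^s$ in the critical round. Afterwards he colours all marked vertices of $X^s$, with one exception: if $w_h$ and exactly one of $x,y$ are marked, and the latter vertex has been skipped fewer than two times, then he skips it. All upper vertices of side $s$ are safe under this rule.

Suppose that (ii) fails. Then $x$ and $y$ are coloured in different rounds, and $w_h$ is marked in both. Only one of $x,y$ is marked in each of these rounds, as otherwise they would be coloured together. Hence each of $x,y$ was skipped twice before being coloured. These skips occur in four different rounds, in which $w_h$ is marked and no upper vertex of $W_h$ is coloured. By $(*)$, a lower vertex of $W_h$ is coloured in each of the four rounds. So $w_h$ is finished before the round in which the later of $x,y$ is coloured, and cannot be marked in that round. This is a contradiction.
\end{proof}

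The next lemma turns the gadget into a graph with lists of equal size.

\begin{lemma}\label{copies}
Suppose that $R$ is $(bf,bg)$-paintable, and has no $(L,mg)$-colouring for some $L$ with $|L(v)|=(f(v)+d)m$ for all $v$. Then for every $k\ge\max_v f(v)$, there is a $(kb,b)$-paintable graph $G$ which is not $((k+d)m,m)$-choosable.
\end{lemma}
\begin{proof}
Obtain $R'$ from $R$ by replacing each vertex $v$ with a clique $Q_v$ of size $g(v)$, and joining $Q_u$ completely to $Q_v$ for every edge $uv$. Let $u_1,\ldots,u_k$ be new, pairwise non-adjacent vertices. Give them pairwise disjoint lists $Y_1,\ldots,Y_k$, each consisting of $(k+d)m$ new colours. For each tuple $(S_1,\ldots,S_k)$ of $m$-sets $S_i\subseteq Y_i$, take a copy of $R'$. In this copy, join each vertex of $Q_v$ to $u_1,\ldots,u_{k-f(v)}$ and give it the list
$$L(v)\cup S_1\cup\cdots\cup S_{k-f(v)}.$$
This defines $G$, with lists of size $(k+d)m$. Suppose $\phi$ is an $m$-fold colouring from these lists. In the copy indexed by $(\phi(u_1),\ldots,\phi(u_k))$, the clique $Q_v$ uses $mg(v)$ colours, all from $L(v)$. This gives an $(L,mg)$-colouring of $R$, a contradiction.

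In the $(kb,b)$-painting game on $G$, Painter colours each $u_i$ whenever it is marked. For each copy of $R'$ he runs an auxiliary $(bf,bg)$-painting game on $R$ with a winning strategy. In it, $v$ counts as marked if $Q_v$ contains a marked vertex and none of $u_1,\ldots,u_{k-f(v)}$ is marked. When the strategy colours $v$, he colours one marked vertex of $Q_v$. The auxiliary moves are legal, because $v$ is finished exactly when all vertices of $Q_v$ are.

A vertex of $Q_v$ is skipped only if one of $u_1,\ldots,u_{k-f(v)}$ is coloured, or $v$ is skipped in the auxiliary game, or another vertex of $Q_v$ is coloured. This happens at most
$$b(k-f(v))+b(f(v)-g(v))+b(g(v)-1)=kb-b$$
times. So Painter wins.
\end{proof}

With the parameters (\ref{small}), the hypothesis of Lemma \ref{lists} holds for $P=\{1,\ldots,7m\}$ and $\psi(x)=x$. Theorem \ref{main} now follows from Lemmas \ref{lists}, \ref{paint1} and \ref{copies}, with $b=1$.

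\section{The proof of Theorem \ref{gap}}

Throughout this section, $m>b\ge 1$ and $d\ge 0$ are fixed. Let $a=2(d+2)m$ and $H=K(am,(d+2)m)$. Then $H$ has no isolated vertex, and
$$\chi(H)=a(m-1)+2\ge ab+1.$$
Let $r$ be a positive integer to be chosen below, let $M=2^r$, and let $X=V(H)\times\{0,1\}^r$. The $M$ sets $V(H)\times\{\alpha\}$ are the {\em layers} of $X$. The sets $B_1,\ldots,B_\ell$, where $\ell=r|E(H)|^2$, are indexed by the triples $(t,e_0,e_1)$ with $1\le t\le r$ and $e_0,e_1\in E(H)$. The set with index $(t,e_0,e_1)$ is
$$\{(v,\alpha)\in X:\ v\in e_{\alpha_t}\}.$$
It consists of the two ends of one edge in each layer. Two elements of $X$ lie in a common $B_i$ if they are in the same layer and adjacent in $H$. They also lie in a common $B_i$ if they are in different layers, as we may take $t$ to be a coordinate in which the layers differ.

Take
$$n=2M,\qquad N=aM,\qquad p=2,\qquad q=2\ell d+1,\qquad Z=(\ell+1)q,$$
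and choose $r$ so large that
\begin{equation}\label{large}
\sqrt M\ \ge\ \ell(ab+1)\,b^2\,(|V(H)|+9Z).
\end{equation}
This is possible since the right side is a polynomial in $r$. As $a\ge 8$, $M\ge 9Z$ and $d,q\le Z$, we have $F\ge 6M-3Z>q$. Let $R,f,g$ be defined by these parameters. The hypothesis of Lemma \ref{lists} holds with $P=\{1,\ldots,am\}\times\{0,1\}^r$ and $\psi(v,\alpha)=v\times\{\alpha\}$.

\begin{lemma}\label{paint2}
The graph $R$ is $(bf,bg)$-paintable.
\end{lemma}
\begin{proof}
The vertex $w_j$ earns a {\em credit} in each round of Stage 1 in which $z^{s(j)}$ is coloured and $w_j$ is not marked. Stage 1 ends with the first round after which some $w_h$ has $bq$ credits, or needs exactly $bq$ more colours. Painter fixes such an $h$. We say that Stage 2 is of {\em type I} if $w_h$ has $bq$ credits, and of {\em type II} otherwise.

On each side $s$, Painter uses the first of the following rules that applies.
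\begin{itemize}
\item[(R1)] If more than $\sqrt M$ vertices of $X^s$ are marked, or a previously skipped vertex of $X^s$ is marked, colour all marked vertices of $X^s$.
\item[(R2)] If the play is in a Stage 2 of type II, $s=s(h)$ and $w_h$ is marked, colour no upper vertex of side $s$.
\item[(R3)] If $z^s$ is marked, and either the play is in Stage 2 or some $w_j$ of side $s$ is unmarked, colour $z^s$.
\item[(R4)] Colour all marked vertices of $X^s$.
\end{itemize}
Note that $z^s$ is coloured only under (R3).

Condition (i) of Lemma \ref{lower} holds by the definition of Stage 1. For (ii), the vertices of $A_h$ are coloured at most $bn$ times in total. So it is enough to show that $z^{s(h)}$ is coloured at most $b(Z-q)$ times while $w_h$ is marked. For type I, this holds because $w_h$ has $bq$ credits. For type II, by (R1) and (R2) all such rounds belong to Stage 1. Each time $z^{s(h)}$ is coloured in Stage 1, one of the $\ell$ vertices $w_j$ of its side earns a credit, and no vertex earns more than $bq$ credits. So this happens at most $\ell bq=b(Z-q)$ times. Hence all lower vertices are safe.

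By (R1), a vertex of $X^s$ is skipped at most once, and so it is safe. It remains to show that $z^s$ is safe, for a fixed side $s$. Call a round {\em regular} if it belongs to Stage 1, rule (R4) is used on side $s$, and $z^s$ and all $w_j$ of side $s$ are marked. The vertex $z^s$ is skipped only under (R1), under (R2), or in a regular round. We bound these three numbers.

By $(*)$, each use of (R2) colours a vertex of $\{w_h\}\cup C_h$. At the start of a Stage 2 of type II, these vertices need at most $3bq$ more colours. So (R2) is used at most $3bq$ times.

Rule (R3) is used at most $bZ$ times. Vertices of $X^s$ are skipped only under (R2) and (R3), and then at most $\sqrt M$ of them are marked. So at most $(3bq+bZ)\sqrt M\le 4bZ\sqrt M$ vertices of $X^s$ are ever skipped. Each of them is marked at most $b$ times after being skipped. Also, there are at most $b|X|/\sqrt M=b|V(H)|\sqrt M$ rounds in which more than $\sqrt M$ vertices of $X^s$ are marked, since all of these vertices are then coloured. Therefore (R1) is used at most
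$$b^2(|V(H)|+4Z)\sqrt M$$
times.

Let $T$ be the number of regular rounds, and let $D=bN-T$. We claim that
\begin{equation}\label{deficit}
D\ \ge\ \frac{M}{\ell(ab+1)}.
\end{equation}
Let $j$ be an index of side $s$. By $(*)$, some vertex of $A_j\cup\{w_j\}$ is coloured in each regular round. Choose one such vertex to {\em represent} $j$ in that round. Call $x\in A_j$ {\em deficient for $j$} if it represents $j$ in fewer than $b$ rounds. A vertex $v$ represents $j$ at most $bg(v)$ times, and $g(A_j\cup\{w_j\})\le N$. It follows that $D\ge0$, and that at most $D$ vertices are deficient for $j$.

Call a layer of $X^s$ {\em good} if none of its vertices is deficient for any $j$. There are at least $M-\ell D$ good layers. Let $x$ be a vertex of a good layer. It lies in some $A_j$, so it is coloured $b$ times, always in regular rounds. In each of these rounds it represents every $j$ with $x\in A_j$. Let $\tau(x)$ be the first of these rounds. An index has only one representative in a round, so $\tau(x)\ne\tau(y)$ whenever $x$ and $y$ are distinct vertices of good layers lying in a common $A_j$. Consequently $\tau$ is a proper colouring of $H$ on each good layer, and different good layers use disjoint sets of rounds. Thus
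$$(M-\ell D)(ab+1)\le T\le bN=abM,$$
which gives (\ref{deficit}).

By (\ref{large}) and (\ref{deficit}), $D\ge b^2(|V(H)|+9Z)\sqrt M$. So the number of skips of $z^s$ is at most
$$bN-D+b^2(|V(H)|+4Z)\sqrt M+3bq\ \le\ bN-5bZ+3bq\ \le\ b(N-d-Z).$$
Hence $z^s$ is safe.
\end{proof}

Lemmas \ref{lists}, \ref{copies} and \ref{paint2} give the graph required in Theorem \ref{gap} for every $k\ge 2aM$.

For the first part of Corollary \ref{cor}, apply Theorem \ref{gap} with $bm$ in place of $m$, with $d=1$, and with $k=\lfloor a/b\rfloor$, where $a$ is now the list size in the corollary. The graph obtained is $(a,b)$-paintable since $a\ge kb$, and it is not $(am,bm)$-choosable since $am\le (k+1)bm$.

For the second part, take $b=1$, $m=2$ and $d\ge1$ in the construction above. Then $H$ has $2^{O(d)}$ vertices, so the right side of (\ref{large}) is at most $r^32^{O(d)}$. We may therefore take $r=O(d)$, and the construction works for all $k\ge 2^{Cd}$, where $C$ is an absolute constant. For large $k$, let $d=\lfloor C^{-1}\log_2 k\rfloor$. The resulting $k$-paintable graph $G$ is not $(2(k+d),2)$-choosable, and so $ch_f^s(G)\ge k+d$.

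\section{Some open problems}

Every $k$-paintable graph is $(km,m)$-paintable if $k\le 2$ \cite{MMZ}, and by Theorem \ref{main} this fails for all $k\ge14$ and $m\ge2$. Our proof leaves the values $3\le k\le 13$ undecided. In the off-line problem, counterexamples exist already for $k=3$ \cite{GX,HL}.

\begin{question}
Is there a $3$-paintable graph which is not $(6,2)$-paintable?
\end{question}

The excess in Corollary \ref{cor} is logarithmic in $k$, whereas an excess of order $\sqrt k$ is known for $k$-choosable graphs \cite{GX}.

\begin{question}
What is the order of growth of $\sup\{\chi^s_{f,P}(G)-k:\ \chi_P(G)\le k\}$?
\end{question}

Schauz \cite{Sch2010} proved that every graph with Alon--Tarsi number at most $k$ is $k$-paintable. So one may ask whether this stronger hypothesis is enough.

\begin{question}
Is every graph with Alon--Tarsi number at most $k$ $(km,m)$-choosable for all $m$?
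\end{question}

\end{document}
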